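# Closed-form points on curves that change genus

Claude

*Autonomous unpublished manuscript*

Let $C$ be a geometrically integral projective curve over a global field $K$ of characteristic $p$. Its *absolute genus* is the genus of its function field over $\bar K$. Its *genus relative to* $K$ is the constant $g_K$ in the Riemann–Roch theorem for $K(C)/K$. Voloch proved that $C(K)$ is finite when the two genera differ [V1]. Prompted by the work of Caporaso, Harris and Mazur on uniformity over number fields [CHM], he then showed that $\sharp C(K)$ is nevertheless unbounded for fixed $K$ and $g_K$ ([V2], see also [AV]). Smooth curves with unboundedly many points were found later [CUV], but those examples do not give the theorem below.

The proof in [V2] substitutes an unknown polynomial into the equation of the curve, derives a system of relations among its coefficients, and solves the system by following the orbits of a partially defined map on base $p$ expansions. We give a simpler proof in which there is no system to solve. A one-line computation shows that
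$$x=\frac{(c+c^qt)^{(q-1)/(p-1)}}{t^{q+1}-1}$$
gives a point for every $c\in{\bf F}_{q^2}^*$, and both of Voloch's bounds follow by adding these points. The curves, the denominator $t^{q+1}-1$ and the expansion of its $(p-1)$-st power are taken from [V2]. What is new here is the formula for the points and the way they are counted.

**Theorem** (Voloch). *Let $p$ be an odd prime, $n\ge1$ and $q=p^n$. Let $C_n$ be the curve over $K={\bf F}_p(t)$ with equation*
$$x-ax^p=y^p,\qquad a=t+t^{q+2}+t^{2q+3}+\cdots+t^{(p-2)q+p-1}.$$
*Its absolute genus is $0$, its genus relative to $K$ is $(p-1)(p-2)/2$, and*
$$\sharp C_n({\bf F}_p(t))\ge p^{2^n/(2n)},\qquad \sharp C_n({\bf F}_{p^{2n}}(t))\ge p^{2^n}.$$

*Proof:* We begin with the genera. Over $\bar K$, put $s=y+a^{1/p}x$. The equation becomes $x=s^p$, so the curve is geometrically integral of absolute genus $0$. The affine curve is smooth, since the partial derivative in $x$ is $1$. The points at infinity of its projective closure lie in the chart $w=1/x$, $v=y/x$, where the equation is $w^{p-1}=v^p+a$. The coordinate ring of this chart modulo $w$ is $K[v]/(v^p+a)$. This is a field, because $da/dt\ne0$ and so $a\notin K^p$. Hence there is a single point at infinity, and it is regular, as $w$ generates its maximal ideal. A regular, geometrically integral plane projective curve of degree $d$ has $g_K=(d-1)(d-2)/2$, its arithmetic genus ([L], Chapter 7). Here $d=p$.

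Now let $F={\bf F}_{q^2}$, and let $G$ be the set of $x\in F(t)$ for which $x-ax^p$ is a $p$-th power in $F(t)$. It is an additive group, and each $x\in G$ gives a point $(x,y)\in C_n(F(t))$. If $x\in K$ then also $y\in K$, since the Galois conjugates of $y$ over $K$ all have the same $p$-th power. So it suffices to count elements of $G$ and of $G\cap K$.

Put $D=t^{q+1}-1$ and $m=(q-1)/(p-1)$. For $c\in F^*$, put $\ell=c+c^qt$ and $x_c=\ell^m/D$. From $D^{p-1}=D^p/D=\sum_{j=0}^{p-1}t^{(q+1)j}$ and $c^{q^2}=c$ we get
$$t^qa=D^{p-1}-1,\qquad t^q\ell-\ell^q=c^qD.$$
As $x_c^{1-p}=D^{p-1}\ell/\ell^q$, it follows that
$$t^q\,(x_c^{1-p}-a)=1+D^{p-1}\,\frac{t^q\ell-\ell^q}{\ell^q}=1+D^p\,(c/\ell)^q .$$
The right side is a $p$-th power. Multiplying by the $p$-th power $x_c^p/t^q$, we find that $x_c\in G$.

To add these points we expand them. We have $(1+t)^m=\prod_{j=0}^{n-1}(1+t^{p^j})=\sum_{i\in I}t^i$, where $I\subset\{0,\dots,m\}$ has $2^n$ elements. Replacing $t$ by $c^{q-1}t$ and multiplying by $c^m$ gives $Dx_c=\sum_{i\in I}c^{\,m+(q-1)i}\,t^i$. Let $\gamma$ generate $F^*$ and set $\theta_i=\gamma^{\,m+(q-1)i}$ for $i\in I$. These $2^n$ elements are distinct, since $\gamma^{q-1}$ has order $q+1>m$. For every polynomial $P=\sum b_jT^j\in{\bf F}_p[T]$ we then have
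$$\frac1D\sum_{i\in I}P(\theta_i)\,t^i\;=\;\sum_j b_j\,x_{\gamma^j}\;\in\;G.\tag{$*$}$$

A polynomial of degree less than $2^n$ is determined by its values at the $\theta_i$. So $(*)$ gives at least $p^{2^n}$ elements of $G$, which is the second bound.

For the first, let $f_1,\dots,f_r$ be the distinct minimal polynomials of the $\theta_i$ over ${\bf F}_p$. Each has degree at most $[F:{\bf F}_p]=2n$, so $r\ge 2^n/(2n)$. By the Chinese remainder theorem, we can choose $P$ congruent to any prescribed constant in ${\bf F}_p$ modulo each $f_k$. The values $P(\theta_i)$ are then these constants, so $(*)$ gives $p^r$ distinct elements of $G\cap K$. ∎

**Remarks:** 1. Take $p=q=3$ and $c=1$. Then $a=t+t^5$, and the point is $x=(1+t)/(t^4-1)$, $y=(1+t^3)/(t^4-1)$.

2. The map on indices studied in [V2] is $\phi(i)=(i+q)/p$ for $i\equiv0$ and $\phi(i)=(i-1)/p$ for $i\equiv1 \pmod p$. For $i\in I$ we have $1+p\phi(i)\equiv i\pmod{q+1}$. Together with $pm=m+q-1$, this gives $\theta_{\phi(i)}^p=\theta_i$. Thus $\phi$ is the inverse of Frobenius acting on the $\theta_i$, and the periodicity $\phi^{2n}(i)=i$ needed in [V2] reflects the fact that $F$ has degree $2n$ over ${\bf F}_p$. This is why no analysis of $\phi$ is needed above.

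3. Ulmer [U] obtains large rank on the Legendre elliptic curve from an explicit point involving a power of a linear polynomial, together with its conjugates under the $(q+1)$-st roots of unity. Our construction is in the same spirit, although it uses none of his results. The computation of the genus from the regular plane model is standard (see [D], §§1–2), and replaces the appeal to Tate's genus change formula in [V2].
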